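# CONVEX QUANTILE REGIONS WITH EXACT PROBABILITY CONTENT: FROM A MULTIVARIATE CHECK FUNCTION TO BAHADUR REPRESENTATIONS

Claude

*Autonomous unpublished manuscript*

A multivariate check function is introduced. Its minimizers define nested convex regions whose probability content equals the nominal level, whatever the underlying density. Their empirical versions are polyhedra, all obtained from one run of the Hungarian algorithm, in any dimension $k$. The contents of these polyhedra are distributed exactly as uniform order statistics. The regions are consistent without smoothness conditions and, under a mild bound on the density, root-$n$ consistent in the plane. For smooth contours, the exact exponent of convergence is $\min(1/2,2/(k-1))$, and a root-$n$ Bahadur representation with a Gaussian limit holds for $k\le4$. The same check function yields multiple-output regression tubes with exact coverage and, by duality, multivariate regression rank scores.

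**1. Introduction: Convexity and probability content.** This paper constructs multivariate quantile regions that have both the geometry of halfspace depth regions and the probabilistic meaning of univariate quantiles.

On the real line, central interquantile intervals are convex and nested, and have a prescribed probability. They minimize an $L_1$ criterion, which makes linear programming and quantile regression [16] possible. Their empirical versions have distribution-free coverage and root-$n$ Bahadur representations. The main multivariate theories each retain only some of these properties.

Hallin, Paindaveine and Šiman [12] and Kong and Mizera [17] showed that envelopes of directional $L_1$ quantile hyperplanes are Tukey's halfspace depth regions. These regions are convex and nested. However, their probability depends on the unknown distribution, and the asymptotic theory in [12] concerns single hyperplanes. Hallin and Konen [11] regard control of probability content as essential to any notion of quantile. Relabeling depth regions by their content provides that control, but supplies no loss function for regression. Moreover, halfspace depth is NP-hard to compute when the dimension is unrestricted [13].

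The center-outward quantiles of [4, 10], based on measure transportation, do have the correct content. Their regions need not be convex. In addition, the influence function of a transport quantile between regular measures has infinite variance as soon as $k\ge2$ [7], which is an obstacle to root-$n$ Bahadur representations.

We show that the two sets of properties can be had together. The depth region of order $\tau$ is the envelope $\{z:u'z\le h(u)\text{ for all }u\}$ of the minimizer of
$$\mathrm E\int (u'Z-h(u))^+\,d\sigma(u)+\tau\int h\,d\sigma ,$$
where $\sigma$ is the uniform distribution on the unit sphere. An observation is charged here for its average violation of the directional constraints. We charge it for its largest violation, and minimize
$$\mathrm E\sup_u\,(u'Z-h(u))^++\tau\int h\,d\sigma .$$
The resulting envelopes have probability exactly $1-\tau$ and are nested (Theorems 3.1 and 3.2). The contents of their empirical versions have the same joint law as in dimension one (Theorem 4.1). Their estimation error obeys an explicit finite-sample bound (Theorem 4.2). For $k\le 4$, smooth contours satisfy a Bahadur representation and a functional central limit theorem at rate $\sqrt n$, with no smoothing of the data (Theorem 4.3).

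Several ingredients are classical. For $k=1$ the criterion reduces to Winkler's interval score [28]. Its dual is a partial transport problem, so existence rests on McCann's theorem [22]. Nestedness is related to the monotonicity of active regions in [2], and we prove it by the lattice method of [26]. Theorem 4.1 identifies our polyhedra with a system of statistically equivalent blocks in the sense of Tukey [27] and Kemperman [14]. The polyhedral description of the assignment of an added observation, and its use together with exchangeability, appear in Ndiaye's work on conformal prediction [24]. Elliptic linearizations of transport maps are used in [7, 20]. To our knowledge, the regions themselves and their sampling theory have not been studied before.

Section 2 gives the definitions. Sections 3 and 4 treat population and empirical regions, respectively. Section 5 deals with computation, Section 6 with regression, and Section 7 with what remains open. All theorems are proved in the Appendix.

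**2. Definition and notation.** Let $Z$ have distribution $\mathrm P$ on $\mathbb R^k$, $k\ge2$, and write $\mathcal S$ for the unit sphere.

ASSUMPTION (A). $\mathrm P$ has finite first moments and a density $f$. There is a connected open set $\Omega$ with $\mathrm P(\Omega)=1$ on which $f>0$ almost everywhere.

Our quantiles are indexed by Borel measures $\nu$ on $\mathcal S$ with total mass $|\nu|=\tau\in(0,1)$. For $h\in L^1(\nu)$, define the *check function* $\rho_\nu$ by
$$\psi_h(z):=\nu\text{-}\operatorname*{ess\,sup}_u\,\{u'z-h(u)\},\qquad \rho_\nu(z,h):=\psi_h^+(z)+\int h\,d\nu .$$

DEFINITION 2.1. A *$\nu$-quantile* of $Z$ is a minimizer $h_\nu$ of $\Psi_\nu(h):=\mathrm E\rho_\nu(Z,h)$ over $L^1(\nu)$. With $\psi_\nu:=\psi_{h_\nu}$, the corresponding *quantile region* is the closed convex set $R(\nu):=\{\psi_\nu\le0\}$.

The main case is $\nu=\tau\sigma$, for which we write $h_\tau$, $\psi_\tau$, $R(\tau)$, and so on. For $\nu=\tau\delta_u$, $\rho_\nu$ is the usual check function of order $1-\tau$ for $u'z$, up to a term free of $h$.

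Now let $\mathcal Z_n=\{Z_1,\dots,Z_n\}$ be a sample and let $u_1,\dots,u_n\in\mathcal S$. An *assignment* of $I\subset\{1,\dots,n\}$ to a finite family $\mathcal Z$ gives each direction $u_l$, $l\in I$, a different point $z_l\in\mathcal Z$. Let $V(I,\mathcal Z)$ be the maximum of $\sum_{l\in I}u_l'z_l$ over assignments. The *label* of a point is the direction it receives in an optimal assignment, or $0$ if it receives none. Put $[j]:=\{1,\dots,j\}$.

DEFINITION 2.2. For $1\le j\le n$, the *$j$th empirical quantile region* is
$$R_j^{(n)}:=\{z:u_l'z\le h^{(n)}_{j,l}\ \text{ for all } l\le j\},\qquad h^{(n)}_{j,l}:=V([j],\mathcal Z_n)-V([j]\setminus\{l\},\mathcal Z_n).$$

This is the sample analog of Definition 2.1. Indeed, marginal contributions solve the dual of an assignment problem [18], so that $(h^{(n)}_{j,l})_{l\le j}$ minimizes $\sum_i\rho_\nu(Z_i,h)$ for $\nu=n^{-1}\sum_{l\le j}\delta_{u_l}$.

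Let $\psi_j^{(n)}(z):=\max_{l\le j}(u_l'z-h^{(n)}_{j,l})$. Distinguishing cases according to the label of an added point $z$ gives
$$V([j],\mathcal Z_n\cup\{z\})=V([j],\mathcal Z_n)+\psi_j^{(n)}(z)^+ .\tag{2.1}$$
Thus $z\in R_j^{(n)}$ if and only if some optimal assignment to $\mathcal Z_n\cup\{z\}$ omits $z$. For almost every $z$, the label of $z$ is the gradient of $(\psi^{(n)}_j)^+$ at $z$.

ASSUMPTION (A$_n$). The $Z_i$ are i.i.d. with a distribution satisfying (A). The $u_l$ are i.i.d. with distribution $\sigma$, and independent of the $Z_i$.

**3. Population quantile regions.**

3.1. *Probability content and nestedness.* The first result shows that $\nu$ prescribes the mass left outside the region, and also how that mass is shared among directions.

THEOREM 3.1. *Under Assumption (A), $h_\nu$ exists and is unique in $L^1(\nu)$. The map $T_\nu:=\nabla\psi_\nu^+$ pushes $\mathrm P$ forward to $\bar\nu:=\nu+(1-|\nu|)\delta_0$, and almost surely $T_\nu(Z)=0$ if and only if $Z\in R(\nu)$. In particular,*
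$$\mathrm P(R(\nu))=1-|\nu| .$$
*Moreover, $\lambda_\nu:=\min\Psi_\nu=\mathrm E[T_\nu(Z)'Z]$ is the maximum of $\mathrm E[U'Z]$ over all $U$ with distribution $\bar\nu$.*

Different levels correspond to different transport problems. The regions nevertheless do not cross.

THEOREM 3.2. *Under Assumption (A), $\nu\le\tilde\nu$ implies $R(\tilde\nu)\subset R(\nu)$. In particular, $R(\tau)$ decreases as $\tau$ increases.*

Consequently, $t(z):=\sup\{\tau:z\in R(\tau)\}$, with $\sup\varnothing=0$, is a quasi-concave depth function, and $t(Z)$ is uniform on $(0,1)$.

3.2. *Relation to halfspace depth.* Let $D(\tau)$ be the set of points $z$ such that every closed halfspace containing $z$ has probability at least $\tau$.

THEOREM 3.3. *Under Assumption (A), $D(\tau)=\bigcap_{|\nu|=\tau}R(\nu)$ for all $\tau\in(0,1)$.*

Tukey's region is thus the common part of all our regions of content $1-\tau$.

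3.3. *Equivariance and robustness.* By uniqueness, $R(\tau)$ is equivariant under translations, dilations and orthogonal maps. Let $\Sigma$ be a scatter functional that is affine equivariant up to a scalar factor, such as that of [5]. Then
$$\Sigma^{1/2}R(\tau;\Sigma^{-1/2}Z)\tag{3.1}$$
is affine equivariant, convex and nested, with content $1-\tau$. For elliptical distributions, it is the usual ellipsoid.

If $z\in R(\tau)$, monotonicity of subgradients gives $T_\tau(Z)'(Z-z)\ge0$. Hence $\|Z\|\ge c\|z\|$ with probability at least $\tau\sigma\{u:u'e_1\ge c\}$, and this bound tends to $\tau/2$ as $c\downarrow0$. It follows that $R(\tau)$ is compact. It also stays bounded under contaminations of any fixed mass below $\tau/2$ that preserve (A), as in dimension one.

**4. Empirical quantile regions.**

4.1. *Exact distribution.* The next result involves neither moments nor the dimension.

THEOREM 4.1. *Let the $Z_i$ be i.i.d. with an absolutely continuous distribution $\mathrm P$, and let the directions be arbitrary but independent of the sample. Then $R_1^{(n)}\supset\dots\supset R_n^{(n)}$, and*
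$$\big(1-\mathrm P(R_1^{(n)}),\dots,1-\mathrm P(R_n^{(n)})\big)$$
*is distributed as the order statistic of $n$ independent uniform variables on $(0,1)$.*

Thus $\mathrm P(R_j^{(n)})$ is $\mathrm{Beta}(n+1-j,j)$, and a new observation falls in $R^{(n)}_j$ with probability exactly $1-j/(n+1)$. By Massart's inequality [21], $\max_j|1-\mathrm P(R_j^{(n)})-j/n|$ exceeds $\varepsilon$ with probability at most $2e^{-2n\varepsilon^2}$.

4.2. *Consistency and rates.* Let $U_1,\dots,U_j$ be a second uniform sample on $\mathcal S$, independent of the $u_l$, and put
$$\omega_j^2:=\mathrm E\min_\pi\frac1j\sum_{l\le j}\|U_l-u_{\pi(l)}\|^2,$$
where $\pi$ ranges over permutations. Matching estimates on compact manifolds [1] give
$$\omega_j^2=O(j^{-1})\ \ (k=2),\qquad O(j^{-1}\log j)\ \ (k=3),\qquad O(j^{-2/(k-1)})\ \ (k\ge4).\tag{4.1}$$

Let $\mu:=\mathrm E\|Z-\mathrm EZ\|$, and let $\Pi_f$ be the supremum of the surface integral $\int_{\partial C}f$ over convex sets $C$. Summing over dyadic shells shows that $\Pi_f<\infty$ whenever $(1+\|z\|)^kf(z)$ is bounded. Write $\triangle$ for symmetric difference.

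THEOREM 4.2. *Under Assumption (A$_n$), $\max_{j\le n}\mathrm P\big(R_j^{(n)}\triangle R(\tfrac j{n+1})\big)\to0$ in probability. Moreover, for all $j\le n$,*
$$\mathrm E\,\mathrm P\big(R_j^{(n)}\triangle R(\tfrac j{n+1})\big)\le2\sqrt{\mu\,\Pi_f}\;\omega_j+\frac2{\sqrt n}.\tag{4.2}$$

No continuity of $f$, positive lower bound on $f$, or regularity of the contours is needed. At a fixed level, (4.2) gives the rate $n^{-1/2}$ for $k=2$ and $(\log n/n)^{1/2}$ for $k=3$.

4.3. *Bahadur representation.* Fix $\tau\in(0,1)$.

ASSUMPTION (B). The contour $\partial R(\tau)$ is of class $C^4$ with positive principal curvatures. The density is of class $C^2$ and positive on $\partial R(\tau)$. It is $O(\|z\|^{-k-2})$ at infinity, and so are its first two derivatives.

The condition on the contour holds, for instance, for all spherical densities. Let $x(u)$ be the point of $\partial R(\tau)$ with outer normal $u$. The differential $Q(u)$ of $x$ at $u$ is a positive definite operator on $u^\perp$, whose eigenvalues are the radii of curvature. Define
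$$A(u):=\int_0^\infty f(x(u)+su)\det(Q(u)+sI)\,(Q(u)+sI)^{-1}ds,\qquad \kappa(u):=f(x(u))\det Q(u).$$
The operator $\mathcal Lw:=-\operatorname{div}(A\nabla w)+\kappa w$ on $\mathcal S$ is uniformly elliptic and invertible. Let $G(u,v)$ be its Green function with respect to surface measure, and set $G(u,0):=0$. It plays the role of the reciprocal density in the univariate theory.

The *contour process* is the normal displacement
$$b^{(n)}(u):=\sup\{s:x(u)+su\in R_j^{(n)}\}.$$
The proof below shows that, with probability tending to one, it is finite and parametrizes $\partial R_j^{(n)}$.

THEOREM 4.3. *Let Assumptions (A$_n$) and (B) hold, and let $j=n\tau+O(1)$.*

(i) *If $k\le4$, then, in $L^1(\sigma)$,*
$$\sqrt n\,b^{(n)}=\frac1{\sqrt n}\Big\{\sum_{i=1}^nG(\cdot,T_\tau(Z_i))-\sum_{l=1}^jG(\cdot,u_l)\Big\}+o_{\mathrm P}(1).\tag{4.3}$$
*This process converges in distribution to the centered Gaussian element with covariance*
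$$(u,\tilde u)\mapsto2\tau\int G(u,v)G(\tilde u,v)\,d\sigma(v)-\tau(1+\tau)\bar G(u)\bar G(\tilde u),$$
*where $\bar G(u):=\int G(u,v)\,d\sigma(v)$. Also, $\mathrm P(R_j^{(n)}\triangle R(\tau))=O_{\mathrm P}(n^{-1/2})$.*

(ii) *If $k\ge5$, then $\mathrm P(R_j^{(n)}\triangle R(\tau))=O_{\mathrm P}(n^{-2/(k-1)+\gamma})$ for every $\gamma>0$.*

Both exponents are exact. By Theorem 4.1, the content alone fluctuates at order $n^{-1/2}$. By [19], the symmetric difference between a smooth, positively curved body and any polytope with at most $n$ facets has volume at least $cn^{-2/(k-1)}$.

The second sum in (4.3) reflects the random choice of directions. The proof of (4.3) uses only that the directions are distinct, have an orthogonally invariant joint law, and satisfy (4.1). For a randomly rotated regular $j$-gon in the plane, that sum equals $j\bar G+O(1)$ and adds no variance.

4.4. *Estimated standardization.* For the affine equivariant regions (3.1), estimate $\Sigma$ from an independent subsample. Conditioning on that subsample shows that Theorem 4.1 is unchanged. If the estimate is root-$n$ consistent, the following result shows that the rates given by (4.2) also persist, in probability.

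PROPOSITION 4.1. *Let Assumption (A) hold, with $f\in C^1$, $\Pi_f<\infty$ and $\int\|z\|^2\|\nabla f(z)\|\,dz<\infty$. Then, as the matrix $M$ tends to $I$,*
$$\mathrm P\big(R(\tau;Z)\,\triangle\,M^{-1}R(\tau;MZ)\big)=O(\|M-I\|).$$

**5. Computational aspects.** The scores $u_l'Z_i$ require $O(n^2k)$ operations. The Hungarian algorithm passes from $[j-1]$ to $[j]$ by one augmentation, at cost $O(n^2)$. One further shortest path computation, at the same cost, gives all the $h^{(n)}_{j,l}$, $l\le j$; see Lemma A.1 and compare [24]. The defining inequalities of all $n$ regions are therefore obtained exactly in $O(n^2k+n^3)$ operations.

**6. Multiple-output quantile regression.** Let $Y\in\mathbb R^k$ be a response and $X\in\mathbb R^p$ a regressor with first component $1$. Fix $\nu=\sum_{l=1}^m\nu_l\delta_{u_l}$, with distinct $u_l$, positive weights and total mass $\tau$. Identify $\nu$ and the functions $h$ with vectors of $\mathbb R^m$.

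DEFINITION 6.1. A *regression $\nu$-quantile* is a $p\times m$ matrix $B=(\beta_1,\dots,\beta_m)$ minimizing $\mathrm E\rho_\nu(Y,B'X)$. Its *tube* has cuts $R(x):=\{y:u_l'y\le\beta_l'x,\ l\le m\}$.

The sample minimizer $B^{(n)}$ solves a linear program. Its dual is
$$\max\sum_{i,l}a_{il}\,u_l'Y_i\quad\text{subject to}\quad a_{il}\ge0,\quad\sum_la_{il}\le1,\quad\sum_iX_i(a_{il}-\nu_l)=0 .\tag{6.1}$$
This is the vector quantile regression program of [3] for the reference distribution $\bar\nu$. We call its solutions $a_i^{(n)}\in\mathbb R^m$ *regression rank scores*. They are unchanged when a linear function of $X$ is added to $Y$. They extend the scores of [9], a generalization that [12] proposed as a research direction.

THEOREM 6.1. (i) *Let $X$ and $Y$ be integrable, let $X$ not be confined to a proper linear subspace, and let $Y$ have a conditional density. Then regression $\nu$-quantiles exist, and each satisfies*
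$$\mathrm E\big[X\big(\mathbb I_{[Y\notin R(X)]}-\tau\big)\big]=0 .$$

(ii) *Let the observations be i.i.d. copies of $(X,W,Y)$, where $W\in\mathbb R^q$ and $(X,W)$ is bounded with a nonsingular second moment matrix. Let $Y=C'X+\varepsilon$, where $\varepsilon$ is independent of $(X,W)$ and has a positive continuous density $f=O(\|z\|^{-k-2})$. Then $R(x)=C'x+R(\nu;\varepsilon)$. With $a_i:=(\mathbb I_{[T_\nu(\varepsilon_i)=u_l]})_{l\le m}$ and $H$ the positive definite matrix in (A.8),*
$$\sqrt n(B^{(n)}-B)=(\mathrm EXX')^{-1}\frac1{\sqrt n}\sum_iX_i(a_i-\nu)'H^{-1}+o_{\mathrm P}(1).$$
*Further, let $S_n:=n^{-1/2}\sum_iW_i(a_i^{(n)}-\nu)'$, and let $\Xi$ be the covariance matrix of the least squares residual $W^\perp$ of $W$ on $X$. Then*
$$\operatorname{tr}\big\{S_n'\,\Xi^{-1}S_n(\operatorname{diag}\nu-\nu\nu')^{-1}\big\}\to\chi^2_{qm}\quad\text{in distribution}.$$

By (i), the tube has content exactly $1-\tau$ even if no linear model holds. The same is true within every group whose indicator is a regressor. With $\Xi$ replaced by its sample version, (ii) gives a regression-invariant, asymptotically distribution-free test for the effect of $W$, which requires no density estimation.

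**7. Final comments.** Convexity, nestedness, exact content and an $L_1$ definition are compatible in every dimension, and root-$n$ Gaussian contours come with them up to dimension four. Three questions are left open. First, we have not determined whether the family $R(\tau)$ characterizes $\mathrm P$; center-outward quantiles do, whereas halfspace depth in general does not [23]. Second, Assumption (B) restricts the contour itself, and without it we obtain rates but no limit law. Third, the regression theory is established for finitely many directions only.

## APPENDIX

Below, $c$ and $C$ denote positive constants that may change from line to line. Functions on $\mathcal S$ are extended by the value $0$ at the origin.

PROOF OF THEOREM 3.1. Only functions $h$ with finite $\psi_h$ matter. Considering rational $z$ shows that, off one $\nu$-null set of directions, $u'z-h(u)\le\psi_h(z)$ for all $z$. Hence $\psi_h$ is a supremum of affine functions with unit slopes, and $\|\nabla\psi_h\|=1$ almost everywhere. For any $U\sim\bar\nu$,
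$$\Psi_\nu(h)-\mathrm E[U'Z]=\mathrm E[\psi_h^+(Z)+h(U)-U'Z]\ge0,\tag{A.1}$$
the integrand being almost surely nonnegative.

Since $\mathrm P$ is absolutely continuous, there is a convex $\varphi$ whose gradient $T$ pushes $\mathrm P$ forward to $\bar\nu$ [22]. Replacing $\varphi$ by the supremum of its affine minorants with slopes in the unit ball, we may take it finite and 1-Lipschitz. Its gradient vanishes somewhere, so we may also take $\min\varphi=0$.

Let $h$ be the restriction of the conjugate $\varphi^*$ to $\mathcal S$. Then $h(T(Z))=T(Z)'Z-\varphi(Z)$ almost surely, so $h\in L^1(\nu)$. Since $\psi_h^+\le\varphi$, equality holds in (A.1) for $U=T(Z)$. This proves existence and the duality formula.

Let $h_1$ be any minimizer. Equality in (A.1) makes $T(Z)$ almost surely a subgradient of $\psi_{h_1}^+$ at $Z$. The Lipschitz function $\psi^+_{h_1}-\varphi$ thus has zero gradient almost everywhere in $\Omega$, and is constant there. Both functions vanish almost surely on $\{T=0\}$, so the constant is zero. Equality in (A.1) now gives $h_1(T(Z))=h(T(Z))$ almost surely, which is uniqueness. Finally, the conditions $Z\in R(\nu)$, $\varphi(Z)=0$ and $T(Z)=0$ are almost surely equivalent. □

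PROOF OF THEOREM 3.2. Let $(\varphi,h)$ and $(\tilde\varphi,\tilde h)$ be the pairs just constructed for $\nu$ and $\tilde\nu$. The functions $h$ and $\tilde h$ are defined on all of $\mathcal S$ and bounded below. Hence $h\vee\tilde h\in L^1(\nu)$ and $h\wedge\tilde h\in L^1(\tilde\nu)$. Also, $\psi^+_{h\vee\tilde h}\le\varphi\wedge\tilde\varphi$ and $\psi^+_{h\wedge\tilde h}\le\varphi\vee\tilde\varphi$. Therefore
$$\Psi_\nu(h\vee\tilde h)+\Psi_{\tilde\nu}(h\wedge\tilde h)\le\Psi_\nu(h)+\Psi_{\tilde\nu}(\tilde h)-\int(\tilde h-h)^+d(\tilde\nu-\nu).$$
So $h\vee\tilde h$ minimizes $\Psi_\nu$, and uniqueness gives $\tilde h\le h$ $\nu$-almost everywhere. If $u'z\le\tilde h(u)$ for $\tilde\nu$-almost all $u$, it follows that $u'z\le h(u)$ for $\nu$-almost all $u$. □

PROOF OF THEOREM 3.3. If $z\notin R(\nu)$, an open slab separates $R(\nu)$ from a closed halfspace $H$ containing $z$. Thus $\mathrm P(H)\le\tau$. Equality would leave mass on both sides of the slab and none inside it, contradicting (A). Hence $z\notin D(\tau)$.

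Conversely, if $z\notin D(\tau)$, then $\mathrm P[u'Z\ge u'z]<\tau$ for some $u$. The region $R(\tau\delta_u)$ is a halfspace with outer normal $u$ and content $1-\tau$, so it does not contain $z$. □

The empirical results use the following standard exchange argument.

LEMMA A.1. *Let two assignment problems differ by the deletion of one direction or one point. Given an optimal solution of either, there is an optimal solution of the other that differs from it along at most one alternating path, which starts at the deleted element. If a direction is deleted, the larger assignment then uses the points of the smaller one and one more point.*

PROOF. The symmetric difference of two optimal assignments consists of alternating paths and cycles. A component that avoids the deleted element can be switched in both assignments. This preserves feasibility and the sum of the two values, so both remain optimal. We may therefore remove all such components by modifying just one of the assignments. A path starting at a deleted direction cannot end at another direction, since that direction is matched in both. It thus ends at a point used only by the larger assignment. □

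PROOF OF THEOREM 4.1. If some optimal assignment of $[j+1]$ to $\mathcal Z_n\cup\{z\}$ omits $z$, then so does some optimal assignment of $[j]$, by Lemma A.1. This proves nestedness.

Condition on the directions. Different labelings have values given by different linear functions of the sample, so labels are almost surely unique. By Lemma A.1, the observations can be ordered so that $Z_{(1)},\dots,Z_{(j)}$ are the ones used by $[j]$. Then $Z_{(j)}$ maximizes
$$c_j(z):=V([j],\{Z_{(1)},\dots,Z_{(j-1)},z\})$$
over the observations not yet selected. The function $c_j$ depends only on the earlier selections. It is a finite maximum of nonconstant affine functions, so its level sets are $\mathrm P$-null.

Let $C_j:=\{z:c_i(z)\le c_i(Z_{(i)}),\ i\le j\}$ and $C_0:=\mathbb R^k$. By induction, given the first $j-1$ selections, the other $n-j+1$ observations are i.i.d. with law $\mathrm P(\cdot\,|\,C_{j-1})$. Hence $\mathrm P(C_j)/\mathrm P(C_{j-1})$ is independent of those selections and is distributed as the maximum of $n-j+1$ uniform variables. The $1-\mathrm P(C_j)$ are therefore distributed as uniform order statistics.

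Finally, a new observation almost surely lies in $C_j$ if and only if the same procedure, run on the enlarged sample, does not select it in the first $j$ steps. By (2.1), $\mathrm P(C_j\triangle R_j^{(n)})=0$ almost surely. □

For $\theta\in(0,1)$ and $v\in\mathcal S\cup\{0\}$, define the *gap*
$$g_\theta(z,v):=\psi_\theta^+(z)+h_\theta(v)-v'z .$$
It vanishes almost surely at $(Z,T_\theta(Z))$. Apart from a $\sigma$-null set of directions $v$, it is nonnegative and satisfies
$$g_\theta(z,v)\ge|\psi_\theta(z)|\quad\text{if }\ z\notin R(\theta),\,v=0\quad\text{or}\quad z\in R(\theta),\,v\ne0.\tag{A.2}$$
By the coarea formula, $\psi_\theta(Z)$ has a density bounded by $\Pi_f$.

PROOF OF THEOREM 4.2. Take $N:=n+1$ observations, and let $\tilde U_i$ be their labels for $[j]$. Put $\tau:=j/N$. By (2.1) and exchangeability, the left-hand side of (4.2) is the expected proportion of indices for which the statements $\tilde U_i=0$ and $Z_i\in R(\tau)$ disagree.

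For each $\theta$, the closed convex sets $R(\theta)\subset\{t\ge\theta\}$ have the same positive probability, so they coincide within $\Omega$. From now on, let $\theta$ be the $(j+1)$th smallest of the uniform variables $t(Z_i)$. Then $\theta\sim\mathrm{Beta}(j+1,N-j)$, and
$$\mathrm E[j/\theta]=N,\qquad \mathrm E[(N-j-1)/(1-\theta)]\le N.$$
Exactly $j$ observations lie outside $R(\theta)$; call them *outer*. Given $\theta$, they are i.i.d. from $\mathrm P(\cdot\,|\,R(\theta)^c)$, so their images $U_i:=T_\theta(Z_i)$ are i.i.d. uniform on $\mathcal S$. Apart from the observation defining $\theta$, the others are i.i.d. from $\mathrm P(\cdot\,|\,R(\theta))$.

Define a competing assignment by matching the $U_i$ with the $u_l$ at minimal total squared distance. Let $\hat U_i$ be the resulting labels, equal to $0$ at non-outer points. Given $\theta$, the label of an outer $Z_i$ depends on $Z_i$ only through $U_i$, and the law of $(U_i,\hat U_i)$ is orthogonally invariant. Therefore $\mathrm E[\hat U_i\,|\,Z_i,\theta]=(1-\omega_j^2/2)U_i$, and
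$$\mathrm E\Big[\sum_i\tilde U_i'Z_i\,\Big|\,\theta\Big]\ge\mathrm E\Big[\sum_i\hat U_i'Z_i\,\Big|\,\theta\Big]=\Big(1-\frac{\omega_j^2}2\Big)\frac{j\lambda_\theta}\theta .\tag{A.3}$$
Given $\theta$, the sums $\sum_l h_\theta(u_l)$ and $\sum_i h_\theta(U_i)$ have the same mean. Also, $0\le\lambda_\theta\le\mu$, because $T_\theta(Z)$ is centered. Subtracting the zero gaps $g_\theta(Z_i,T_\theta(Z_i))$, we obtain from (A.3)
$$\mathrm E\sum_ig_\theta(Z_i,\tilde U_i)\le\frac{\omega_j^2}2\,\mathrm E\frac{j\lambda_\theta}{\theta}\le\frac{N\mu\omega_j^2}2 .$$

For $r>0$, the expected number of indices with $|\psi_\theta(Z_i)|\le r$ is at most $1+2N\Pi_fr$. By (A.2), the expected proportion of disagreements between $\tilde U_i=0$ and $Z_i\in R(\theta)$ is thus at most
$$\frac1N+2\Pi_fr+\frac{\mu\omega_j^2}{2r}.$$
Replacing $R(\theta)$ by $R(\tau)$ affects $|K-j|$ observations, where $K\sim\mathrm{Bin}(N,\tau)$. This adds at most $1/(2\sqrt N)$. Optimizing over $r$ gives (4.2).

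For general $f$, choose a bounded, compactly supported $f_0$ with $0\le f_0\le f$ and $\int(f-f_0)\le\varepsilon$. The same argument gives (4.2) with $\Pi_{f_0}$ in place of $\Pi_f$ and an extra term $2\varepsilon$. Consistency follows along any finite grid of limiting values of $j/N$ in $(0,1)$. Both families are nested and $\mathrm P(R(\tau))=1-\tau$, so refining the grid gives uniformity in $j$. □

The proof of Theorem 4.3 needs three lemmas. Write $\tilde T:=\nabla(\psi_j^{(n)})^+$. Let $\tilde\nu$ be the restriction to $\mathcal S$ of the image of $\mathrm P$ under $\tilde T$, and write $\tilde\nu(w)$ for $\int w\,d\tilde\nu$.

LEMMA A.2. *Fix distinct directions $u_1,\dots,u_j$. Let $Z\sim\mathrm P$ be independent of the sample, and put $\tilde U:=\tilde T(Z)$. For any $w:\mathcal S\to\mathbb R$ and $\xi\in L^2(\mathrm P)$,*
$$\mathrm E\tilde\nu(w)=\frac1{n+1}\sum_{l\le j}w(u_l),\qquad \operatorname{Var}\Big[\tilde\nu(w)+\frac1n\sum_{i\le n}\xi(Z_i)\Big]\le\frac1n\operatorname{Var}[w(\tilde U)-\xi(Z)].$$

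PROOF. Put $s_1:=\sum_l w(u_l)$ and $s_2:=\sum_l w(u_l)^2$. The formula for the mean follows from exchangeability.

Next, take $n+2$ observations, with labels $\tilde U_i$, and fix two indices $a\neq b$. We claim that, almost surely, deleting $Z_b$ leaves the label of $Z_a$ unchanged, or deleting $Z_a$ leaves the label of $Z_b$ unchanged.

Passing the direction of a used point $Z_i$ to $Z_{i'}$ costs $\tilde U_i'(Z_i-Z_{i'})$. The optimum is unique, so every cycle of such moves has positive cost. Deleting an unused point changes nothing. By Lemma A.1, deleting a used point $Z_i$ shifts labels along a path of minimal cost $\ell_i$ from $Z_i$ to an unused point. If the claim failed, each of $Z_a$ and $Z_b$ would lie on the path of the other. Then $\ell_a\ge c_{ab}+\ell_b$ and $\ell_b\ge c_{ba}+\ell_a$, where $c_{ab}$ and $c_{ba}$ are the costs of the initial segments. These segments form a closed walk, so $c_{ab}+c_{ba}>0$, a contradiction.

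Take $a=n+1$ and $b=n+2$. Let $w_a:=w(\tilde U_a)$, let $w_a^*$ be its value after deletion of $Z_b$, and define $w_b,w_b^*$ likewise. The claim gives $(w_a^*-w_a)(w_b^*-w_b)=0$. By exchangeability,
$$\mathrm E[w_a^*w_b]=\mathrm E[w_aw_b^*]=\frac{s_1^2}{(n+1)(n+2)},\qquad\mathrm E[w_aw_b]=\frac{s_1^2-s_2}{(n+1)(n+2)}.$$
Hence $\mathrm E\tilde\nu(w)^2=\mathrm E[w_a^*w_b^*]=(s_1^2+s_2)/((n+1)(n+2))$, that is,
$$\operatorname{Var}\tilde\nu(w)=\operatorname{Var}[w(\tilde U)]/(n+2).$$

Finally, assume $\xi$ centered, and use the labels in a sample of size $n+1$. Then
$$\mathrm E[\tilde\nu(w)\xi(Z_1)]=\mathrm E[w(\tilde U_{n+1})\xi(Z_1)]=\frac1n\mathrm E[(s_1-w(\tilde U_1))\xi(Z_1)]=-\frac1n\operatorname{Cov}(w(\tilde U),\xi(Z)).$$
Expanding the variance proves the lemma. □

LEMMA A.3. *Let $R$ be a convex body with $C^1$ boundary. Let $\psi$ be convex, zero on $\partial R$, and such that $\|\nabla\psi\|=1$ almost everywhere. Then $\psi$ is the signed distance $d$ to $\partial R$, taken negative inside $R$.*

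PROOF. At each boundary point, $\psi$ has a unit subgradient. Since $\psi\le0$ on $R$, that subgradient is the outer normal. Taking the supremum of the corresponding affine minorants gives $\psi\ge d$. Outside $R$, the Lipschitz property gives $\psi\le d$. At an interior point of differentiability, $\psi$ increases at unit speed along the ray directed by its gradient. It reaches $0$ on $\partial R$, so again $\psi\le d$. □

Under (B), $\psi:=\psi_\tau$ is thus the signed distance to the boundary of $R:=R(\tau)$, and we may take $h_\tau$ to be the support function of $R$. Write $g:=g_\tau$, $T:=T_\tau$ and $\nu:=\tau\sigma$.

Let $r_0$ be the smallest radius of curvature. We use the coordinates $z=x(u)+su$, $s>-r_0$. In them, $\psi(z)=s$, $\nabla\psi(z)=u$ and $dz=J\,ds\,du$, where $J:=\det(Q(u)+sI)$. A ball of radius $r_0$ rolls freely inside $R$. Hence $\nabla\psi$ is $r_0^{-1}$-Lipschitz outside $R$, and
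$$g(z,v)\ge\tfrac{r_0}2\|v-\nabla\psi(z)\|^2\qquad(z\notin R,\ v\in\mathcal S).\tag{A.4}$$

The coefficients of $\mathcal L$ are of class $C^2$. We use the following standard elliptic estimates [6, 8]:

- $\|\mathcal L^{-1}p\|_{C^2}\le C_\gamma\|p\|_{C^\gamma}$ for $0<\gamma<1$.
- $G$ is symmetric, and $\sup_v\int\|\nabla_uG(u,v)\|\,du<\infty$.
- $|G(u,v)|$ is bounded by $C$, by $C(1+|\log\|u-v\||)$, or by $C\|u-v\|^{3-k}$, according as $k=2$, $k=3$ or $k\ge4$.

The next lemma is deterministic. It shows that the linearization error is essentially of the order of the mean gap.

LEMMA A.4. *Let (A) and (B) hold. Let $\tilde\psi$ be a finite maximum of affine functions with unit slopes, and put $\tilde R:=\{\tilde\psi\le0\}$. Define $\tilde T$, $\tilde\nu$ and the displacement $b$ from $\tilde\psi$ as above, and let $\Gamma:=\int g(z,\tilde T(z))\,d\mathrm P(z)$. There is $\Gamma_0>0$ such that, if $\Gamma\le\Gamma_0$, then $\mathrm P(\tilde R\triangle R)\le C\|b\|_1$ and*
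$$\|b-\mathcal L^{-1}(\nu-\tilde\nu)\|_1\le C_\gamma(\varepsilon^{-\gamma}\Gamma+\varepsilon)\qquad\text{for all }\varepsilon,\gamma\in(0,1).$$
*The constants do not depend on $\tilde\psi$.*

PROOF. *Step 1: localization.* Choose $0<a\le r_0/12$ such that $f\ge c$ on $\{|\psi|\le6a\}$. We claim that, if $\Gamma_0$ is small enough,
$$|\tilde\psi-\psi|\le a/2\quad\text{and}\quad\|\nabla\tilde\psi-\nabla\psi\|\le1\quad\text{a.e. on }\{|\psi|\le6a\}.\tag{A.5}$$
Consider a sequence with $\Gamma\to0$. By (A.2), $\mathrm P(\tilde R\triangle R)\to0$. The sets are convex and $f\ge c$ near $\partial R$, so $\tilde R\to R$ in Hausdorff distance. The functions $\tilde\psi$ are 1-Lipschitz and vanish on $\partial\tilde R$. Every subsequence therefore has a locally uniform limit point, and that limit satisfies the hypotheses of Lemma A.3. Thus $\tilde\psi\to\psi$ locally uniformly. By convexity, subgradients converge uniformly on compact sets where $\psi$ is $C^1$. This proves (A.5).

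*Step 2: gradients near the contour.* Put $\zeta:=\|\nabla\tilde\psi-\nabla\psi\|$ and $\Phi(z):=z+4a\nabla\tilde\psi(z)$. The map $\Phi$ translates each cell of linearity of $\tilde\psi$ into itself. Hence it is injective, preserves volume, and leaves $\nabla\tilde\psi$ unchanged.

Let $|\psi(z)|\le2a$. Then $|\psi(\Phi z)|\le6a$, and (A.5) gives $\tilde\psi(\Phi z)\ge3a/2$ and $\psi(\Phi z)\ge a$. The point $z+4a\nabla\psi(z)$ also lies outside $R$, and $\nabla\psi$ has the same value there as at $z$. Consequently
$$\|\nabla\psi(\Phi z)-\nabla\psi(z)\|\le4a\zeta(z)/r_0\le\zeta(z)/2,$$
so $\zeta(\Phi z)\ge\zeta(z)/2$. Applying (A.4) at $\Phi z$ yields $\int_{|\psi|\le2a}\zeta^2\,dz\le C\Gamma$.

*Step 3: normal lines.* The function $s\mapsto\tilde\psi(x(u)+su)$ is convex, with derivative $1-\zeta^2/2$ for almost all $(u,s)$. Thus $\zeta$ is nonincreasing in $s$. Let $\eta(u)^2$ be the average of $\zeta^2$ over $-2a\le s\le-a$. Then $\zeta\le\eta\le1$ for $s\ge-a$, so the slope there is at least $1/2$.

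By (A.5), the function has a unique zero in $[-a,\infty)$. This zero is $b(u)$, and $|b(u)|\le a/2$. The slope bound makes $b$ Lipschitz, with a constant independent of $\tilde\psi$. By convexity, $\{\psi\le-a\}\subset\tilde R$. So $\tilde R\triangle R$ consists of the points with $s$ between $0$ and $b(u)$, which proves the first assertion. Step 2, (A.2) and integration along the line give
$$\int(\eta^2+b^2)\,du\le C\Gamma,\qquad|\tilde\psi-\psi+b(u)|\le(s+a)\eta(u)^2\quad(s\ge0).\tag{A.6}$$

*Step 4: the weak equation.* For $w\in C^2(\mathcal S)$,
$$(\tilde\nu-\nu)(w)=\int_{R^c}\{w(\nabla\tilde\psi)-w(\nabla\psi)\}f\,dz-\int_{\mathcal S}\int_0^{b(u)}w(\nabla\tilde\psi)fJ\,ds\,du .$$
The last inner integral differs from $\kappa wb$ by at most $C\|w\|_{C^1}(|b|\eta+b^2)$.

For the first term, let $F(z):=f(z)\nabla w(u)$, where $\nabla w$ is the spherical gradient. Taylor's formula and (A.6) show that this term equals
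$$\int_{R^c}F'\nabla(\tilde\psi-\psi)\,dz+O(\|w\|_{C^2}\Gamma).$$
The field $F$ is tangent to the level sets of $\psi$, so integration by parts between two level sets produces no boundary terms. Also, $|\operatorname{div}F|\le C\|w\|_{C^2}(1+s)^{-k-2}$ and $J\le C(1+s)^{k-1}$. Regard $b$ as a function of $z$ through $u$. Then (A.6) gives
$$\int_{R^c}F'\nabla(\tilde\psi-\psi+b)\,dz=-\int_{R^c}(\tilde\psi-\psi+b)\operatorname{div}F\,dz=O(\|w\|_{C^2}\Gamma).$$
Since $\nabla_zb=(Q+sI)^{-1}\nabla b(u)$, we have $\int_{R^c}F'\nabla_zb\,dz=\int\nabla w'A\nabla b\,du$. Collecting terms,
$$\Big|(\nu-\tilde\nu)(w)-\int b\,\mathcal Lw\,du\Big|\le C\|w\|_{C^2}\Gamma.\tag{A.7}$$

*Step 5: duality.* Let $K_\varepsilon$ be convolution with a smooth, rotation-invariant probability kernel of width $\varepsilon$. For $|p|\le1$, the function $w:=\mathcal L^{-1}K_\varepsilon p$ satisfies $\|w\|_{C^2}\le C_\gamma\varepsilon^{-\gamma}$. Put $v:=b-\mathcal L^{-1}(\nu-\tilde\nu)$. Taking the supremum over $p$ in (A.7) gives $\|K_\varepsilon v\|_1\le C_\gamma\varepsilon^{-\gamma}\Gamma$. Finally, $\|v-K_\varepsilon v\|_1\le C\varepsilon\|\nabla v\|_1\le C\varepsilon$, by the Lipschitz bound on $b$ and the gradient bound on $G$. □

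PROOF OF THEOREM 4.3. Take $\tilde\psi=\psi_j^{(n)}$ and $N=n+1$. We first bound $\mathrm E\Gamma$. By exchangeability,
$$\mathrm E\Gamma=\mathrm E\psi^+(Z)+\frac jN\int h_\tau\,d\sigma-\frac1N\mathrm E\sum_{i\le N}\tilde U_i'Z_i .$$
Weighting the law of $\theta$ by $j/(N\theta)$ gives the law of a variable $\beta\sim\mathrm{Beta}(j,N-j)$, whose mean is $j/N$. Hence (A.3) yields
$$\mathrm E\Gamma\le\frac{\mu\omega_j^2}2+\mathrm E\,e(\beta),\qquad e(\beta):=\mathrm E\psi^+(Z)+\beta\int h_\tau\,d\sigma-\lambda_\beta .$$

For $\beta$ near $\tau$, define $s(u)$ by $\int_{s(u)}^0fJ\,ds=(\beta-\tau)/|\mathcal S|$, where $|\mathcal S|$ is the area of the sphere. Then $|s(u)|\le C|\beta-\tau|$. Give $x(u)+su$ the label $u$ if $s>s(u)$, and give all other points the label $0$. The label $U$ of $Z$ then has law $\beta\sigma+(1-\beta)\delta_0$. By the duality formula of Theorem 3.1,
$$e(\beta)\le\mathrm Eg(Z,U)\le C(\beta-\tau)^2 .$$
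As $e$ is bounded, this bound extends to all $\beta$. Therefore $\mathrm E\Gamma=O(\omega_j^2+n^{-1})$. Lemma A.4 with $\varepsilon=1/n$ now gives, for every $\gamma>0$,
$$\|b^{(n)}-\mathcal L^{-1}(\nu-\tilde\nu)\|_1=O_{\mathrm P}\big(n^\gamma(\omega_j^2+n^{-1})\big).$$

(i) For $k\le4$ and $\gamma<1/6$, this remainder is $o_{\mathrm P}(n^{-1/2})$ by (4.1). Let
$$D_n(w):=\tilde\nu(w)-\frac1N\sum_{l\le j}w(u_l)+\frac1n\sum_{i\le n}w(T(Z_i))-\nu(w).$$
Lemma A.2, applied conditionally on the directions with $\xi=w\circ T$, gives
$$n\,\mathrm ED_n(w)^2\le\mathrm E[w(\tilde U)-w(T(Z))]^2.$$
Since $\mathrm Eg(Z,\tilde U)\to0$, (A.2) and (A.4) imply that $\tilde U-T(Z)\to0$ in probability. On $\mathcal S$, the laws of both variables are dominated by $\sigma$. Approximation by continuous functions then shows that the right-hand side tends to zero for every $w\in L^2(\sigma)$. It is also at most $4\|w\|_2^2$.

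For $k\le4$, we have $\sup_u\|G(u,\cdot)\|_2<\infty$. Dominated convergence gives
$$n\,\mathrm E\int D_n(G(u,\cdot))^2\,d\sigma(u)\to0,$$
which proves (4.3). The two sums in (4.3) are independent, and their means differ by $O(1)$. The central limit theorem in $L^2(\sigma)$ gives the Gaussian limit and its covariance. The rate follows from the first assertion of Lemma A.4.

(ii) By Lemma A.2 with $\xi=0$ and the independence of the directions,
$$\mathrm E|(\tilde\nu-\nu)(w)|\le C\min(\|w\|_1,\,n^{-1/2}\|w\|_2).$$
Split $G(u,\cdot)$ at distance $r:=n^{-1/(k-1)}$ from $u$. The near part has $L^1$ norm $O(r^2)$. The far part has squared $L^2$ norm $O(r^{5-k}\log n)$. Hence $\mathrm E\|\mathcal L^{-1}(\nu-\tilde\nu)\|_1=O(r^2\sqrt{\log n})$. Together with the remainder bound, (4.1) and Lemma A.4, this proves (ii). □

PROOF OF PROPOSITION 4.1. Put $\Lambda:=M-I$, $\varphi:=\psi_\tau^+$ and $T:=T_\tau(Z)$. Let $U$ be the population label of $MZ$ at level $\tau$. Its optimality gives $\mathrm E[(U-T)'MZ]\ge0$, so
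$$\Gamma:=\mathrm Eg_\tau(Z,U)=\mathrm E[(T-U)'Z]\le\mathrm E[(U-T)'\Lambda Z].$$
Since $g_\tau(Z+2\Lambda Z,U)\ge0$, we have $2U'\Lambda Z\le g_\tau(Z,U)+\varphi(Z+2\Lambda Z)-\varphi(Z)$. Combining the two inequalities,
$$\Gamma\le\int_0^2\mathrm E\big[\{\nabla\varphi(Z+r\Lambda Z)-\nabla\varphi(Z)\}'\Lambda Z\big]\,dr .$$
Substitute $y=(I+r\Lambda)z$ in the first term. As $\|\nabla\varphi\|\le1$ and $\int(\|z\|f+\|z\|^2\|\nabla f\|)<\infty$, the integrand is $O(\|\Lambda\|^2)$. By (A.2), the probability in question is at most $2\Pi_f\|\Lambda\|+\Gamma/\|\Lambda\|=O(\|\Lambda\|)$. □

PROOF OF THEOREM 6.1. (i) Since all $\nu_l>0$ and $\tau<1$, we have $\rho_\nu(0,h)\ge c\|h\|$. The criterion is therefore convex and coercive, and has a minimizer. Ties have probability zero, so the criterion is differentiable. Its gradient in $\beta_l$ is $\mathrm E[X(\nu_l-I_l)]$, where $I_l$ indicates that $u_l'Y-\beta_l'X$ is positive and is the largest of the $m$ residuals. Set these gradients to zero and sum over $l$.

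(ii) The conditional $\nu$-quantile, $u_l'C'x+h_\nu(u_l)$, is linear in $x$. It is therefore the unique regression quantile, which gives the formula for $R(x)$.

Put $u_0:=0$ and $h_0:=0$. For $l\ge1$, the $l$th partial derivative of $\Psi_\nu$ is $\nu_l$ minus the probability that $\varepsilon$ lies in the cell
$$\{z:(u_l-u_{l'})'z\ge h_l-h_{l'}\text{ for all }l'\in\{0,\dots,m\}\setminus\{l\}\}.$$
At $h_\nu$, all $m+1$ cells have nonempty interior. The halfspaces defining any one cell are distinct. Indeed, a coincidence would require $u_{l'}=-u_l$ and $h_l+h_{l'}=0$, and $R(\nu)$ would then be null. Differentiating with respect to the offsets, as in [15], gives a Hessian $H$ with
$$v'Hv=\sum_{0\le l<l'\le m}\frac{(v_l-v_{l'})^2}{\|u_l-u_{l'}\|}\int_{F_{ll'}}f,\qquad v_0:=0,\tag{A.8}$$
where $F_{ll'}$ is the common face of cells $l$ and $l'$. The cells tile $\mathbb R^k$ and $f>0$. The graph of positive weights in (A.8) is thus connected, so $H$ is positive definite.

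Let $\tilde X_i:=(X_i',W_i')'$ and $G_n:=n^{-1/2}\sum_i\tilde X_i(a_i-\nu)'$. For a fixed $(p+q)\times m$ matrix $\Theta$,
$$\sum_i\big\{\rho_\nu(\varepsilon_i,h_\nu+n^{-1/2}\Theta'\tilde X_i)-\rho_\nu(\varepsilon_i,h_\nu)\big\}=-\operatorname{tr}(\Theta'G_n)+\tfrac12\operatorname{tr}(\Theta'\,\mathrm E[\tilde X\tilde X']\,\Theta H)+o_{\mathrm P}(1).$$
To see this, subtract the linear term. Each remaining summand is $O(n^{-1/2})$ and vanishes unless $\varepsilon_i$ changes cell, so the total variance tends to zero. The total mean is given by (A.8).

Pointwise convergence in probability of convex functions is uniform on compact sets [25]. Since the limit is differentiable, all subgradients equal $-G_n+\mathrm E[\tilde X\tilde X']\Theta H+o_{\mathrm P}(1)$, uniformly on compact sets. Positive definiteness makes the minimizers under the constraint of a zero $W$-block bounded in probability.

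By complementary slackness in (6.1), $-n^{-1/2}\sum_i\tilde X_i(a_i^{(n)}-\nu)'$ is a subgradient at such a minimizer. Its $X$-block is zero, which gives the representation of $B^{(n)}$. Its $W$-block then gives
$$S_n=n^{-1/2}\sum_iW_i^\perp(a_i-\nu)'+o_{\mathrm P}(1).$$
The $a_i$ are independent of the regressors and have the nonsingular covariance matrix $\operatorname{diag}\nu-\nu\nu'$. The central limit theorem completes the proof. □
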